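\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{intromain}{Theorem~\ref{main}}
\newtheorem*{introtoric}{Corollary~\ref{toric}}
\newtheorem*{introproduct}{Theorem~\ref{product}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Symp}{Symp}

\title[Symplectic cohomological rigidity]{Symplectic cohomological rigidity of toric four-manifolds and their products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
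The symplectic cohomological rigidity problem asks whether a symplectic toric manifold is determined by its integral cohomology ring and the class of its symplectic form. We solve this problem in dimension four, in the strong form: every ring isomorphism preserving the symplectic class is induced by a symplectomorphism. This is a special case of a sharp criterion for closed symplectic four-manifolds with $b_1=0$ and $c_1\cdot[\omega]>0$. We also prove rigidity, among all symplectic toric manifolds, for arbitrary products of toric four-manifolds with $b_2\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{symplectic toric manifold} is a closed connected symplectic $2n$-manifold $(M,\omega)$ with an effective Hamiltonian action of an $n$-torus. Delzant \cite{De} classified these manifolds equivariantly by their moment polytopes. Different polytopes may give symplectomorphic manifolds, so other invariants are needed once the action is forgotten. The simplest ones are the integral cohomology ring $H^*(M)$ and the class $[\omega]\in H^2(M;\R)$.

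Let $(M,\omega)$ and $(N,\eta)$ be symplectic manifolds, always assumed closed and connected. We call a graded ring isomorphism $\varphi\colon H^*(M)\to H^*(N)$ \emph{class preserving} if its real extension takes $[\omega]$ to $[\eta]$. When $\dim M=4$ we put
$$p(M,\omega)=c_1(M,\omega)\cdot[\omega].$$
If $M$ is toric, this is the perimeter of the moment polygon, measured in lattice length, and so it is positive.

Even for rational four-manifolds, a class preserving isomorphism does not guarantee a symplectomorphism. The following example shows what has to be excluded.

\begin{example}\label{example}
Let $(M,\omega)$ be a symplectic toric manifold over a polygon with $13$ sides, and write $c=c_1(M,\omega)$ and $p=p(M,\omega)$. Then $M$ is diffeomorphic to $\CP^2\#10\overline{\CP^2}$ and $c^2=-1$. Hence $r(x)=x+2(x\cdot c)c$ is an isometry of $H^2(M)$, and it defines a ring automorphism. The class $a=r[\omega]=[\omega]+2pc$ satisfies
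$$a^2>0,\qquad a\cdot[\omega]>0,\qquad a\cdot E=[\omega]\cdot E+2p>0$$
for the class $E$ of every symplectic sphere of self-intersection $-1$. By Li and Liu \cite{LL2}, these inequalities imply that $a$ is the class of a symplectic form $\eta$ with $c_1(M,\eta)=c$. Thus $r$ is class preserving. But $p(M,\eta)=-p$, so $(M,\eta)$ is not symplectomorphic to $(M,\omega)$.
\end{example}

The second form in this example is not toric. We therefore compare toric manifolds with each other.

\begin{definition}\label{def}
A symplectic toric manifold $(M,\omega)$ is \emph{rigid} if, for every symplectic toric manifold $(N,\eta)$, every class preserving isomorphism $H^*(M)\to H^*(N)$ is induced by a symplectomorphism $N\to M$.
\end{definition}

This is the strong form of the property in the following question of Pabiniak and Tolman \cite{PT}. It is the symplectic counterpart of the cohomological rigidity problem of Masuda and Suh \cite{MS}.

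\begin{question}\label{question}
Are two symplectic toric manifolds symplectomorphic whenever there is a class preserving isomorphism between their cohomology rings?
\end{question}

McDuff \cite{Mc3} answered this affirmatively for the cohomology ring of a product of two projective spaces. Pabiniak and Tolman did so for Bott manifolds with rational symplectic class and the rational cohomology of $(\CP^1)^n$. In dimension four these results concern Hirzebruch surfaces. An equivariant smooth analogue for Hamiltonian circle actions on four-manifolds is proved in \cite{HKT}. In every dimension $2n\ge8$ the answer is negative, as follows from the recent examples of Fu, Gong, Ivanov and Li \cite{FGIL}; see Proposition~\ref{eight}.

In dimension four much more is known about isomorphisms that come from diffeomorphisms. Cohomologous symplectic forms on a rational four-manifold are symplectomorphic \cite{Mc2,LL2}. Karshon and Kessler \cite{KK} classified the symplectic blow-ups of $\CP^2$, and Li and Wu \cite{LW} determined which automorphisms induced by diffeomorphisms are induced by symplectomorphisms. For $b_2\le10$ every isometry of $H^2$ is induced by a diffeomorphism \cite{Wa}, so these results answer Question~\ref{question} for polygons with at most $12$ sides. For $b_2\ge11$, however, the diffeomorphisms induce a subgroup of infinite index \cite{FM}, and Example~\ref{example} shows that the other isometries matter. In Section~3 we treat all of them.

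\begin{intromain}
Let $(M,\omega)$ be a symplectic four-manifold with $b_1(M)=0$ and $p(M,\omega)>0$, and let $(N,\eta)$ be any symplectic four-manifold. A class preserving isomorphism $\varphi\colon H^*(M)\to H^*(N)$ is induced by a symplectomorphism if and only if
$$p(N,\eta)>-p(M,\omega).$$
\end{intromain}

Example~\ref{example} has $p(N,\eta)=-p(M,\omega)$, so the bound is sharp. The theorem settles Question~\ref{question} in dimension four.

\begin{introtoric}
Every symplectic toric four-manifold is rigid.
\end{introtoric}

In Section~4 we obtain rigid manifolds in every dimension divisible by four.

\begin{introproduct}
Let $S_1,\dots,S_k$ be symplectic toric four-manifolds with $b_2(S_i)\ge3$. Every symplectic toric manifold whose cohomology ring is isomorphic to that of $S_1\times\dots\times S_k$ is rigid.
\end{introproduct}

No rationality assumption on the symplectic classes is made. We do not settle Question~\ref{question} in dimension six. Section~5 discusses higher dimensions, and the uniqueness up to isotopy of the symplectomorphism in Definition~\ref{def}.

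The main step is carried out in Section~2: when $p>0$, the first Chern class can be recovered from the intersection form and $[\omega]$, without reference to the smooth structure. It is the unique characteristic vector of square at least $10-b_2$ with least positive area.

\section{Rigidity and the first Chern class}

We identify $H^2$ and $H_2$ of a symplectic four-manifold by Poincar\'e duality, and call $[\omega]\cdot A$ the \emph{area} of a class $A$. An \emph{exceptional sphere} is an embedded symplectic sphere of self-intersection $-1$. A manifold without exceptional spheres is \emph{minimal}.

Let $J$ be an $\omega$-compatible almost complex structure. A class is \emph{$J$-effective} if it equals $\sum m_i[C_i]$, where the $C_i$ are distinct irreducible closed $J$-holomorphic curves and the $m_i$ are positive integers. The empty sum is allowed. A nonzero $J$-effective class has positive area.

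We use the following known results.

\begin{theorem}\label{known}
Let $(M,\omega)$ be a symplectic four-manifold with $b_1(M)=0$ and $p(M,\omega)>0$, and let $c=c_1(M,\omega)$.
\begin{enumerate}
\item $M$ is simply connected and $b^+(M)=1$. If $M$ is minimal, then it is symplectomorphic to $\CP^2$ with a multiple of the Fubini--Study form, or to $S^2\times S^2$ with a product form.
\item If $A\in H^2(M)$ and $A^2+c\cdot A\ge0$, then for every compatible $J$ at least one of $A$ and $-c-A$ is $J$-effective.
\end{enumerate}
\end{theorem}

Part (1) is the theorem of Liu \cite{Liu} and Ohta and Ono \cite{OO}, together with the classification of rational symplectic four-manifolds \cite{Gr,Mc1,LL1}. Part (2) combines the wall crossing formula \cite{KM} with Taubes' theorem \cite{Ta}; see \cite{LL1}. The former shows that one of the two classes has nonzero Seiberg--Witten invariant in Taubes' chamber, and the latter produces the curve.

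Recall that $\xi\in H^2(M)$ is \emph{characteristic} if $\xi\cdot x\equiv x^2\pmod 2$ for all $x\in H^2(M)$. The first Chern class is characteristic. Its square is $2\chi+3\sigma$, where $\chi$ is the Euler characteristic and $\sigma$ is the signature. For $M$ as in Theorem~\ref{known} this number is $10-b_2(M)$.

Wall crossing is used in \cite{LL1,LL2} to compare canonical classes on a fixed smooth manifold. Here we apply it to arbitrary characteristic vectors.

\begin{lemma}\label{short}
Let $(M,\omega)$ and $c$ be as in Theorem~\ref{known}. If $\xi$ is characteristic and $\xi^2\ge c^2$, then
$$|\xi\cdot[\omega]|\ge c\cdot[\omega],$$
with equality only for $\xi=\pm c$.
\end{lemma}

\begin{proof}
The lattice $H^2(M)$ is unimodular, so $\xi=c+2A$ for an integral class $A$. We have $4(A^2+c\cdot A)=\xi^2-c^2\ge0$. Put $B=-c-A$, so that $-\xi=c+2B$, and fix a compatible $J$. By Theorem~\ref{known}(2), one of $A$ and $B$ is $J$-effective.

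If $A$ is $J$-effective, then $\xi\cdot[\omega]\ge c\cdot[\omega]$, with equality only when $A=0$. If $B$ is $J$-effective, then $-\xi\cdot[\omega]\ge c\cdot[\omega]$, with equality only when $B=0$.
\end{proof}

\begin{proposition}\label{chern}
Let $(M,\omega)$ be as in Theorem~\ref{known}, and let $(N,\eta)$ be a symplectic four-manifold with $p(N,\eta)>-p(M,\omega)$. If $\varphi\colon H^*(M)\to H^*(N)$ is class preserving, then $\varphi(c_1(M,\omega))=c_1(N,\eta)$ and $p(N,\eta)=p(M,\omega)$.
\end{proposition}

\begin{proof}
Since $\varphi$ takes $[\omega]^2$ to $[\eta]^2$, it preserves the positive generator of $H^4$. Hence it is an isometry of intersection forms. The two manifolds have the same Betti numbers and signature. Therefore $\xi=\varphi^{-1}(c_1(N,\eta))$ is characteristic and $\xi^2=c^2$, where $c=c_1(M,\omega)$.

The area of $\xi$ is $p(N,\eta)$. Lemma~\ref{short} gives $|p(N,\eta)|\ge p(M,\omega)$, and the hypothesis now forces
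$$p(N,\eta)\ge p(M,\omega)>0.$$
Since $b_1(N)=0$, we may exchange the roles of $M$ and $N$ to obtain the opposite inequality. Thus $\xi$ and $c$ have the same positive area, and $\xi=c$ by the equality case of Lemma~\ref{short}.
\end{proof}

\section{Rigidity of four-manifolds}

It remains to realize an isometry that preserves both $c_1$ and the symplectic class. We do not yet know that it preserves the classes of exceptional spheres, so we work with the numerically defined set
$$\mathcal E(M,\omega)=\{E\in H^2(M)\mid E^2=-1,\ c_1\cdot E=1,\ [\omega]\cdot E>0\}.$$
It contains the class of every exceptional sphere.

Exceptional spheres of least area are a main tool in \cite{Pi} and \cite{KK}. Numerically exceptional classes are used by Friedman \cite{Fr} to study isometries preserving the ample cone of an anticanonical pair. We need the following version of these ideas.

\begin{lemma}\label{least}
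Let $(M,\omega)$ be as in Theorem~\ref{known}. If $\mathcal E(M,\omega)$ is nonempty, then it has an element of least area, and every such element is the class of an exceptional sphere. In particular, $M$ is minimal if and only if $\mathcal E(M,\omega)$ is empty.
\end{lemma}

\begin{proof}
As $b^+(M)=1$, the quadratic form $2(x\cdot[\omega])^2/[\omega]^2-x^2$ is positive definite. Hence only finitely many elements of $\mathcal E(M,\omega)$ have area below a given bound, and the least area is attained.

Choose a generic compatible $J$, and write $c=c_1(M,\omega)$. Let $C$ be an irreducible $J$-holomorphic curve of geometric genus $g$. Its Fredholm index is nonnegative, so $c\cdot C\ge1-g$. The adjunction inequality gives $C^2\ge c\cdot C+2g-2$, with equality only if $C$ is embedded. Thus $C^2\ge g-1$, and if $C^2<0$, then $C$ is an exceptional sphere.

Now let $E\in\mathcal E(M,\omega)$ have least area. We have $E^2+c\cdot E=0$, and $-c-E$ has negative area. By Theorem~\ref{known}(2), $E$ is $J$-effective, say $E=\sum m_i[C_i]$. Distinct irreducible curves intersect nonnegatively and $E^2<0$. So one of the curves, say $C_1$, has negative square. It is an exceptional sphere, and therefore $[C_1]\in\mathcal E(M,\omega)$. The class $E-[C_1]$ is $J$-effective, and its area is nonpositive by the choice of $E$. Hence $E=[C_1]$.
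\end{proof}

We also need the uniqueness of symplectic balls.

\begin{theorem}[McDuff \cite{Mc2}]\label{balls}
The space of symplectic embeddings of a closed ball of given capacity into a rational symplectic four-manifold is path connected whenever it is nonempty. In particular, this holds for the manifolds in Theorem~\ref{known}.
\end{theorem}

\begin{theorem}\label{main}
Let $(M,\omega)$ be a symplectic four-manifold with $b_1(M)=0$ and $p(M,\omega)>0$, and let $(N,\eta)$ be any symplectic four-manifold. A class preserving isomorphism $\varphi\colon H^*(M)\to H^*(N)$ is induced by a symplectomorphism if and only if
$$p(N,\eta)>-p(M,\omega).$$
\end{theorem}

\begin{proof}
A symplectomorphism preserves $p$, so the condition is necessary. Assume that it holds. By Proposition~\ref{chern}, both manifolds satisfy the hypotheses of Theorem~\ref{known}, and $\varphi$ restricts to an area preserving bijection $\mathcal E(M,\omega)\to\mathcal E(N,\eta)$. We argue by induction on $b_2(M)$.

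Suppose first that these sets are empty. Then both manifolds are minimal, so both are $\CP^2$ or both are $S^2\times S^2$, with standard forms. In the first case $\varphi$ matches the generators of positive area, and the lines have equal areas. In the second case the classes of the two factors are the only primitive classes with square zero and positive area. So $\varphi$ matches the factors, in some order, together with their areas. In both cases $\varphi$ is induced by a symplectomorphism.

Otherwise choose $E\in\mathcal E(M,\omega)$ of least area $\delta$. By Lemma~\ref{least}, the classes $E$ and $\varphi(E)$ are represented by exceptional spheres $\Sigma\subset M$ and $\Sigma'\subset N$. Blow them down to obtain $(M_0,\omega_0)$ and $(N_0,\eta_0)$. For a closed ball $B$ of capacity slightly larger than $\delta$, there are symplectic embeddings
$$\iota\colon B\to M_0,\qquad \iota'\colon B\to N_0$$
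along which $M$ and $N$ are the blow-ups of size $\delta$. We have
$$H^2(M_0)=E^\perp,\qquad [\omega_0]=[\omega]+\delta E,\qquad c_1(M_0)=c_1(M)+E,$$
and likewise for $N_0$. Consequently
$$p(M_0,\omega_0)=p(N_0,\eta_0)=p(M,\omega)+\delta>0.$$
The manifolds $M_0$ and $N_0$ are simply connected, so the restriction of $\varphi$ to $E^\perp$ defines a class preserving isomorphism $H^*(M_0)\to H^*(N_0)$. By induction it is induced by a symplectomorphism $f_0\colon N_0\to M_0$.

By Theorem~\ref{balls}, the embeddings $f_0\circ\iota'$ and $\iota$ are symplectically isotopic. An isotopy of balls extends to an ambient Hamiltonian isotopy, so we may assume that $f_0\circ\iota'=\iota$. Then $f_0$ lifts to a symplectomorphism $f\colon N\to M$ taking $\Sigma'$ to $\Sigma$. The maps $f^*$ and $\varphi$ agree on $E$ and on $E^\perp$, and hence $f^*=\varphi$.
\end{proof}

\begin{corollary}\label{toric}
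Every symplectic toric four-manifold is rigid.
\end{corollary}

\begin{proof}
Such a manifold is simply connected. Its first Chern class is the sum of the classes of the symplectic spheres over the edges of the moment polygon, so $p>0$. Hence Theorem~\ref{main} applies to any two of them.
\end{proof}

\section{Rigidity of products}

Let $(M,\omega)$ be a symplectic toric manifold with moment polytope $P$. Let $F_1,\dots,F_m$ be the facets of $P$, and let $x_a\in H^2(M)$ be the class dual to the submanifold over $F_a$. We recall the following facts; see \cite{De,BP}.
\begin{enumerate}
\item The classes $x_a$ are nonzero and generate $H^*(M)$. If $F_a\cap F_b=\emptyset$, then $x_ax_b=0$.
\item For each vertex of $P$, the classes of the facets not containing it form a basis of $H^2(M)$.
\item The lattice distances from the facets identify $P$ with
\begin{equation}\label{polytope}
\Bigl\{t\in\R^m_{\ge0}\ \Big|\ \sum_a t_ax_a=[\omega]\Bigr\}.
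\end{equation}
The lattice of integral directions becomes the kernel of the map $\Z^m\to H^2(M)$, $e_a\mapsto x_a$.
\end{enumerate}

The Stanley--Reisner ring $\Q(P)$ is the quotient of $\Q[v_1,\dots,v_m]$, where $\deg v_a=2$, by the squarefree monomials corresponding to sets of facets with empty intersection. The polytope is \emph{flag} if this ideal is generated by quadratic monomials. The \emph{bigraded Betti numbers} are
$$\beta^{-i,2j}(P)=\dim_\Q\Tor^{-i,2j}_{\Q[v_1,\dots,v_m]}(\Q(P),\Q).$$
In particular, $\beta^{-1,2j}(P)$ counts the minimal generators of the ideal that involve $j$ variables. We use the following result of Choi, Panov and Suh, which they prove for all quasitoric manifolds.

\begin{proposition}[{\cite[Proposition 3.8]{CPS}}]\label{betti}
If two symplectic toric manifolds have isomorphic graded rational cohomology rings, then their moment polytopes have the same bigraded Betti numbers.
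\end{proposition}

\begin{definition}
For a flag polytope $P$, put $\varepsilon(P)=\sum_{i\ge0}(-1)^i\beta^{-i,4i}(P)$. Two disjoint facets form an \emph{isolated pair} if each of them meets all the remaining facets.
\end{definition}

\begin{lemma}\label{epsilon}
If a flag polytope $P$ has an isolated pair, then $\varepsilon(P)=0$. If $P$ is a product of polygons, each with at least five sides, then $P$ is flag and $\varepsilon(P)\ne0$.
\end{lemma}

\begin{proof}
The same formula defines $\varepsilon$ for any quotient of a polynomial ring by quadratic monomials. For such a ring the Taylor resolution shows that $\beta^{-i,2j}=0$ when $j>2i$. The K\"unneth formula therefore implies that $\varepsilon$ is multiplicative under tensor products.

An isolated pair in a flag polytope splits off a tensor factor $\Q[v,v']/(vv')$ from $\Q(P)$. This factor has $\varepsilon=1-1=0$, which proves the first statement.

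A polygon with $l\ge5$ sides is flag. By Hochster's formula (see \cite{BP}), its only nonzero Betti numbers are $\beta^{0,0}$, $\beta^{-(l-2),2l}$, and $\beta^{-i,2(i+1)}$ for $1\le i\le l-3$. Among these, only $\beta^{0,0}=1$ and $\beta^{-1,4}=l(l-3)/2$ contribute to $\varepsilon$. Thus $\varepsilon=1-l(l-3)/2\ne0$. The Stanley--Reisner ring of a product is the tensor product of the rings of its factors, so the second statement follows.
\end{proof}

From now on, let $S_1,\dots,S_k$ be symplectic toric four-manifolds with $b_2(S_i)\ge3$. Their moment polygons have at least five sides. Put
$$A=H^*(S_1)\otimes\dots\otimes H^*(S_k),\qquad H_i=H^2(S_i),\qquad H=H_1\oplus\dots\oplus H_k.$$

\begin{lemma}\label{zero}
Let $x,y\in H$ be nonzero elements with $xy=0$ in $A$. Then either $x$ and $y$ lie in the same summand $H_i$, or the annihilators of $x$ and of $y$ in $H\otimes\Q$ are both one-dimensional.
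\end{lemma}

\begin{proof}
Write $z^{(i)}$ for the component of $z$ in $H_i\otimes\Q$. If $xz=0$, then
\begin{equation}\label{cross}
x^{(i)}\otimes z^{(j)}+z^{(i)}\otimes x^{(j)}=0\qquad(i\ne j).
\end{equation}
If $x\in H_i$, this gives $y\in H_i$, and the same holds with $x$ and $y$ exchanged.

We may therefore assume that each of $x$ and $y$ has at least two nonzero components. Say $x^{(1)},x^{(2)}\ne0$, and let $xz=0$. Equation~\eqref{cross} for $(i,j)=(1,2)$ gives $z^{(1)}=sx^{(1)}$ for some $s\in\Q$. The equations with $i=1$ then give $z^{(j)}=-sx^{(j)}$ for every $j\ne1$. So $z$ is determined by $s$, and the annihilator of $x$ is $\Q y$. The same argument applies to $y$.
\end{proof}

\begin{proposition}\label{split}
Let $(M,\omega)$ be a symplectic toric manifold, and let $\psi\colon A\to H^*(M)$ be a graded ring isomorphism. Then $M$ is equivariantly symplectomorphic to a product $M_1\times\dots\times M_k$ of symplectic toric four-manifolds, in such a way that $\psi(H_i)=H^2(M_i)$ for every $i$.
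\end{proposition}

\begin{proof}
Identify $H^*(M)$ with $A$ by means of $\psi$. By Proposition~\ref{betti} and Lemma~\ref{epsilon}, the moment polytope $P$ is flag and has no isolated pair.

We claim that every class $x_a$ lies in one of the summands $H_i$. Choose a vertex outside $F_a$. The facets through this vertex, together with $F_a$, have empty intersection. As $P$ is flag, two of these facets are disjoint, and one of the two must be $F_a$. Call the other $F_b$. Then $x_ax_b=0$.

If the claim fails for $x_a$, Lemma~\ref{zero} shows that the annihilators of $x_a$ and $x_b$ are one-dimensional. The classes of the facets disjoint from $F_a$ annihilate $x_a$. They are linearly independent, by fact (2) applied to a vertex of $F_a$. Hence $F_b$ is the only facet disjoint from $F_a$. In the same way $F_a$ is the only facet disjoint from $F_b$. Thus they form an isolated pair, and this contradiction proves the claim.

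Put $I_i=\{a\mid x_a\in H_i\}$. The map $\Z^m\to H$ is the direct sum of the maps $\Z^{I_i}\to H_i$. By \eqref{polytope}, the polytope $P$, together with its lattice, is therefore the product of the polytopes
$$P_i=\Bigl\{t\in\R^{I_i}_{\ge0}\ \Big|\ \sum_{a\in I_i}t_ax_a=[\omega]^{(i)}\Bigr\}.$$
Each $P_i$ is a Delzant polytope, with facets indexed by $I_i$. Delzant's theorem gives $M\cong\prod M_i$, where $M_i$ is the symplectic toric manifold over $P_i$. The subgroup $H^2(M_i)$ is spanned by the $x_a$ with $a\in I_i$, so it equals $H_i$. Finally, $H^*(M_i)$ is the subring generated by $H_i$, which is $H^*(S_i)$. Hence $\dim M_i=4$.
\end{proof}

\begin{theorem}\label{product}
Let $S_1,\dots,S_k$ be symplectic toric four-manifolds with $b_2(S_i)\ge3$. Every symplectic toric manifold whose cohomology ring is isomorphic to that of $S_1\times\dots\times S_k$ is rigid.
\end{theorem}

\begin{proof}
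Let $M$ be such a manifold, with an isomorphism $\psi\colon A\to H^*(M)$. Let $N$ be a symplectic toric manifold, and let $\varphi\colon H^*(M)\to H^*(N)$ be class preserving. Apply Proposition~\ref{split} to $\psi$ and to $\varphi\circ\psi$. We obtain symplectic decompositions $M=\prod M_i$ and $N=\prod N_i$ with $\varphi(H^2(M_i))=H^2(N_i)$.

Hence $\varphi$ is a tensor product of isomorphisms $\varphi_i\colon H^*(M_i)\to H^*(N_i)$. Comparing the components of the symplectic classes shows that each $\varphi_i$ is class preserving. By Corollary~\ref{toric}, it is induced by a symplectomorphism $f_i\colon N_i\to M_i$. Then $f_1\times\dots\times f_k$ induces $\varphi$.
\end{proof}

\section{Higher dimensions and a variation of rigidity}

We first record the symplectic consequence of \cite{FGIL} mentioned in the Introduction.

\begin{proposition}\label{eight}
Question~\ref{question} has a negative answer in every dimension $2n\ge8$.
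\end{proposition}

\begin{proof}
For a smooth projective toric variety $B$ and $\alpha\in H^2(B)$, let $P_\alpha=\mathbb P(\mathcal O\oplus L_\alpha)$, where $c_1(L_\alpha)=\alpha$. Then
$$H^*(P_\alpha)=H^*(B)[z_\alpha]/(z_\alpha^2+\alpha z_\alpha),$$
with $z_\alpha$ relatively ample. In \cite{FGIL} a threefold $B$ and classes $u,v$ with $uv=0$ are constructed such that $P_{u-v}\times\CP^{n-4}$ and $P_{u+v}\times\CP^{n-4}$ are not homotopy equivalent for any $n\ge4$.

The assignment $z_{u-v}\mapsto z_{u+v}+v$ defines an isomorphism of $H^*(B)$-algebras. For a sufficiently ample class $h$ on $B$, both $z_{u-v}+h$ and its image are ample. Invariant K\"ahler forms in these classes, together with the same form on $\CP^{n-4}$, give the required pair.
\end{proof}

One can also ask whether the symplectomorphism in Definition~\ref{def} is unique up to symplectic isotopy. Li, Li and Wu \cite{LLW} proved that a symplectomorphism of a toric four-manifold acting trivially on cohomology is symplectically isotopic to the identity. Together with Corollary~\ref{toric}, this gives the following description.

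\begin{corollary}\label{mcg}
For a symplectic toric four-manifold $(M,\omega)$, the action on cohomology identifies $\pi_0\Symp(M,\omega)$ with the group of all isometries of the lattice $H^2(M)$ that fix $[\omega]$.
\end{corollary}

Cho \cite{Cho} asked whether a cohomologically trivial symplectomorphism of a monotone toric manifold of any dimension is Hamiltonian. We do not answer this question, but we show that the conclusion fails arbitrarily close to a monotone class. Let $\omega_{FS}$ be the Fubini--Study form, normalized so that lines have area $\pi$. The form $\omega_\lambda=\lambda\omega_{FS}\oplus\omega_{FS}$ on $\CP^3\times\CP^1$ is monotone for $\lambda=2$.

\begin{theorem}\label{exotic}
For every $\lambda>2$, the manifold $(\CP^3\times\CP^1,\omega_\lambda)$ has a symplectomorphism that acts trivially on cohomology and is not homotopic to the identity.
\end{theorem}

The proof uses the coupling form of a connection; see \cite{We}. Higher homotopy groups of symplectomorphism groups of products of projective spaces were studied by Seidel \cite{Se}.

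\begin{proof}
Consider the $\CP^1$-bundle
$$W=\{(z,[w])\in S^5\times\CP^2\mid w\perp z\}\longrightarrow S^5,$$
which is associated with the principal $SU(2)$-bundle $SU(3)\to S^5$. Let $\tau$ be the closed form $[w]^*\omega_{FS}+\frac12[z]^*\omega_{FS}$ on $W$. Choose a local unitary frame $(z,w,u)$, and put
$$\alpha=\langle dz,w\rangle,\qquad \beta=\langle dz,u\rangle,\qquad \gamma=\langle dw,u\rangle.$$
For a complex one-form $\theta$, write $\mathfrak a(\theta)=\frac i2\theta\wedge\bar\theta$. Then $[z]^*\omega_{FS}=\mathfrak a(\alpha)+\mathfrak a(\beta)$. Since $\langle dw,z\rangle=-\bar\alpha$, we also have $[w]^*\omega_{FS}=\mathfrak a(\gamma)-\mathfrak a(\alpha)$. Hence
$$\tau=\mathfrak a(\gamma)+\tfrac12\bigl(\mathfrak a(\beta)-\mathfrak a(\alpha)\bigr).$$
Thus $\tau$ restricts to $\omega_{FS}$ on the fibers, and the horizontal distribution $\ker\gamma$ is $\tau$-orthogonal to them. For horizontal vectors $X,Y$ the Cauchy--Schwarz inequality gives
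\begin{equation}\label{estimate}
|\tau(X,Y)|\le\tfrac12|dz(X)|\,|dz(Y)|.
\end{equation}

Let $h\colon\CP^3\to\mathbb HP^1=S^4$ be the twistor projection. It is a Riemannian submersion onto the sphere of radius $1/2$, so it is $2$-Lipschitz as a map to the unit sphere. The maps
$$h_t\colon\CP^3\to S^5,\qquad h_t(x)=(\sin(\pi t)h(x),\cos(\pi t)),\qquad 0\le t\le1,$$
are therefore $2$-Lipschitz, and $h_0$ and $h_1$ are constant. On $h_t^*W$, let $\Omega_t$ be the sum of the pullbacks of $\tau$ and of the form $\lambda\omega_{FS}$ on $\CP^3$. Identify the horizontal spaces with the tangent spaces of $\CP^3$, with their metric and complex structure $J$. By \eqref{estimate},
$$\Omega_t(X,JX)\ge(\lambda-2)|X|^2$$
for horizontal $X$. The vertical spaces are symplectic and orthogonal to the horizontal ones, so $\Omega_t$ is symplectic.

Pull $SU(3)\to S^5$ back to $[0,1]\times S^4$ by the map $(t,q)\mapsto(\sin(\pi t)q,\cos(\pi t))$. Trivialize it, starting from a constant frame at $t=0$. At $t=1$ the trivialization differs from a constant frame by a map $g\colon S^4\to SU(2)$. The bundle $SU(3)\to S^5$ is nontrivial because $\pi_4(SU(3))=0$. Hence $g$ represents the generator $\eta_3$ of $\pi_4(S^3)=\Z/2$.

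In this trivialization the $\Omega_t$ are forms on $\CP^3\times\CP^1$, and
$$\Omega_0=\omega_\lambda,\qquad \Omega_1=G^*\omega_\lambda,\qquad\text{where }G(x,y)=(x,g(h(x))y).$$
They are restrictions of one closed form on $[0,1]\times\CP^3\times\CP^1$, so they are cohomologous. By Moser's theorem, $G$ is isotopic to a symplectomorphism of $\omega_\lambda$.

Since $\pi_2(SU(2))=0$, the map $G$ acts trivially on $\pi_2$. It therefore acts trivially on the cohomology ring, which is generated in degree two. Finally, consider the Hopf map $S^7\to\CP^3\times\{y_0\}$. Its projection to $\CP^1$ is constant. After applying $G$, this projection becomes the composite
$$S^7\xrightarrow{\ \nu_4\ }S^4\xrightarrow{\ g\ }S^3\xrightarrow{\ \eta_2\ }S^2,$$
where $\nu_4$ and $\eta_2$ are Hopf maps. The class $\eta_3\circ\nu_4$ generates $\pi_7(S^3)=\Z/2$ by \cite[Chapter V]{To}, and $\eta_2$ induces an isomorphism on $\pi_7$. So the composite is essential, and $G$ is not homotopic to the identity.
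\end{proof}

\end{document}
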